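# Diffusion on a Rearranging Lattice: Sharp Effective-Medium Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk among wells whose dwell times are independent and are all redrawn after a renewal time $\tau_r$. For memoryless renewal we prove that the effective-medium diffusion coefficient $D_{\rm eff}$ is a lower bound for the true one. The true coefficient is at most $2D_{\rm eff}$ in one dimension, where the constant is optimal, and at most $\frac43D_{\rm eff}$ in every higher dimension. This holds for every dwell-time distribution and every $\tau_r$. The proof is a comparison theorem: among all media with the same effective medium, the uniform one has the smallest averaged Green function, and perfect traps have the largest. For periodic renewal we obtain uniform two-sided bounds and a closed formula. In two or more dimensions this formula becomes exact, uniformly in the disorder, as the number of jumps per period grows. It replaces the empirical relation of Bhattacharyya and Tarafdar, whose relative error we show to be unbounded.

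**PACS:** 66.30.Dn; 61.43.Bn; 05.40.Fb

## 1 Introduction

Ions in a polymer electrolyte move through a host that reorganises while they diffuse. The dynamic bond percolation model [1,2] describes this by redrawing a random lattice from time to time. Bhattacharyya and Tarafdar [3] introduced a site version on the square lattice. A fraction $X$ of the sites has dwell time $\tau_2$, the rest have $\tau_1$, and the arrangement is renewed every $\tau_r$ steps. They gave the limits of the diffusion coefficient $D$ for fast and slow renewal, and joined them by an empirical formula guided by simulations. A version with infinitely deep wells was treated approximately in [4].

The usual analytical tool for such systems is the effective-medium, or coherent potential, approximation [5–7]. It is known to be exact in certain modified models [8,9]. For independent sites, the rigorous results we know are variational bounds [10,11] and asymptotics for weak or dilute disorder [12,13]. They do not determine the sign of its error, or its worst size over all distributions.

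Here we determine both for the well model with memoryless renewal. The approximation never overestimates $D$, and its worst case is exactly the classical problem of trapping by perfect traps. We then carry the results over to the periodic renewal of [3].

Section 2 defines the walk and the effective medium. Section 3 contains the results and their proofs, and Section 4 compares them with earlier work.

## 2 The random walk and the effective medium

The sites of $\mathbb Z^d$ carry independent, identically distributed dwell times $\tau_x\in[1,\infty)$. No moment condition is imposed. In each time step a walker at $x$ jumps with probability $p_x=1/\tau_x$ to a uniformly chosen neighbour. Write $\tau_r=n\ge2$. We consider two rules.

1. **Periodic renewal**, as in [3]: all dwell times are redrawn every $n$ steps.
2. **Memoryless renewal**: after each step they are all redrawn with probability $1/n$.

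The diffusion coefficients, defined by $\langle r^2\rangle\sim2dDt$, are denoted by $D(n)$ and $\tilde D(n)$ respectively. The symbol $\mathbb E$ denotes expectation.

Let $c_j$ be the averaged probability of a jump at step $j+1$ after a renewal, given that no further renewal has occurred. The position is a martingale, so $\langle r^2\rangle$ is the mean number of jumps. With $s=1/(n-1)$,

$$
D(n)=\frac1{2dn}\sum_{j<n}c_j,\qquad \tilde D(n)=\frac1{2dn}\sum_{j\ge0}\frac{c_j}{(1+s)^j}. \tag{1}
$$

**Green function.** Let $H=I-A$, where $A$ averages over neighbours. For a potential $V$ with values in $[0,\infty]$, define $G_V=(H+V)^{-1}$ by the sum over nearest-neighbour paths $\omega$,

$$
G_V(x,y)=\sum_{\omega:x\to y}(2d)^{-|\omega|}\prod_{j=0}^{|\omega|}\frac1{1+V_{\omega_j}}. \tag{2}
$$

Between renewals the transition operator is $P=I-pH$. Since $(1+s-P)^{-1}p=(H+s\tau)^{-1}1$, we have for every $s>0$

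$$
U(s):=\sum_y\mathbb E\,G_{s\tau}(0,y)=\sum_{j\ge0}\frac{c_j}{(1+s)^{j+1}}. \tag{3}
$$

In particular $\tilde D=sU(s)/2d$ when $s=1/(n-1)$.

Fix a site $v$ and split each path at its first and last visits to $v$. This gives

$$
G_V(x,y)=G^{v}(x,y)+\frac{h(x)h(y)}{\alpha+V_v}. \tag{4}
$$

Here $G^v$ counts the paths that avoid $v$. The quantity $h(x)\le1$ is the weight of the paths from $x$ up to their first visit to $v$, without the factor at $v$, so that $h(v)=1$. Finally $\alpha=1-(Ah)(v)$. None of these depends on $V_v$. As functions of the other potentials, $h$ is nonincreasing and $\alpha$ is nondecreasing.

**Effective medium.** Let $\varepsilon(k)=1-d^{-1}\sum_i\cos k_i$, and let $\int dk$ denote the average over the Brillouin zone. For $r>0$ put

$$
g(r)=\int\frac{dk}{\varepsilon(k)+r},\qquad a(r)=\frac1{g(r)}-r,\qquad q(r)=rg(r).
$$

The function $q$ increases strictly from 0 to 1. The number $a(r)$ is the value of $\alpha$ in the constant potential $r$. In terms of the first-return probabilities $f_j$ of the simple random walk,

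$$
a(r)=1-\sum_{j\ge2}f_j(1+r)^{1-j},\qquad f_2=\frac1{2d}. \tag{5}
$$

As $r\to0$, $a(r)$ decreases to the escape probability $a_0$, which is positive for $d\ge3$. For $d=2$, $a(r)\sim\pi/\ln(1/r)$.

For $\sigma>0$, we call a distribution on $[0,\infty]$ **$\sigma$-balanced** if

$$
\mathbb E\,\frac1{a(\sigma)+V}=\frac1{a(\sigma)+\sigma}. \tag{6}
$$

This is the coherent potential condition [5]. The constant $V=\sigma$ satisfies it. So does the **perfect-trap** distribution, in which $V=\infty$ with probability $q(\sigma)$ and $V=0$ otherwise.

For $V=s\tau$, equation (6) reads

$$
\mathbb E\frac{a(\sigma)}{a(\sigma)+V}=1-q(\sigma).
$$

The left side is nondecreasing in $\sigma$, positive, and bounded away from 1. Hence there is exactly one root $\sigma$, and we define

$$
D_{\rm eff}=\frac{s}{2d\,\sigma}.
$$

The root can also be written as

$$
\sigma=F_s(a(\sigma)),\qquad F_s(\alpha)=\frac{\mathbb E[V/(\alpha+V)]}{\mathbb E[1/(\alpha+V)]}=\frac1{\mathbb E[1/(\alpha+V)]}-\alpha. \tag{7}
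$$

By the Cauchy–Schwarz inequality, $F_s$ is nondecreasing. The ratio $F_s(\alpha)/\alpha$ is nonincreasing, and $s\le F_s\le s\,\mathbb E\tau$.

## 3 Results

### 3.1 The two extreme media

**Theorem 1.** *Let the $V_x$ be independent with a common $\sigma$-balanced distribution. Let the $V^*_x$ be independent perfect traps of density $q(\sigma)$. In every dimension and for all $x,y$,*

$$
G_\sigma(x,y)\le\mathbb E\,G_V(x,y)\le\mathbb E\,G_{V^*}(x,y).
$$

*Proof.* Abbreviate $a=a(\sigma)$, $g=g(\sigma)$ and $q=q(\sigma)$. For $\alpha>0$ put $\gamma=1/(\alpha+\sigma)$, so that $\gamma-g=(a-\alpha)\gamma g$. Every $\sigma$-balanced $V$ satisfies

$$
\mathbb E\frac1{\alpha+V}-\frac1{\alpha+\sigma}=(\gamma-g)\,\phi_1(\alpha),\qquad
\frac{1-q}\alpha-\mathbb E\frac1{\alpha+V}=(\gamma-g)\,\phi_2(\alpha), \tag{8}
$$

where

$$
\phi_1(\alpha)=\frac{1}{g(\alpha+\sigma)}\,\mathbb E\frac{(V-\sigma)^2}{(a+V)(\alpha+V)},\qquad
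\phi_2(\alpha)=\frac{\alpha+\sigma}{g\,\alpha}\,\mathbb E\frac{V}{(a+V)(\alpha+V)}.
$$

Values at $V=\infty$ are understood as limits. To obtain the first identity, average

$$
\frac{(a-\alpha)(V-\sigma)^2}{(a+V)(\alpha+V)}=a-\alpha+\frac{(\alpha+\sigma)^2}{\alpha+V}-\frac{(a+\sigma)^2}{a+V}
$$

and use (6). The second follows from $1-q=\mathbb E[a/(a+V)]$. Both $\phi_1$ and $\phi_2$ are nonnegative and nonincreasing in $\alpha$.

Consider first media whose potentials are independent and $\sigma$-balanced, possibly with different distributions, and equal to $\sigma$ outside a finite set $B$. In such a medium $\alpha$ has a positive deterministic lower bound, so all the functions below are bounded. We use Harris' inequality [14]: two nonincreasing functions of independent random variables have nonnegative covariance.

*Lower bound.* We show $\mathbb EG\ge G_\sigma$ at all pairs of sites, by induction on $|B|$. The case of empty $B$ is trivial. Replace the value $\sigma$ at a site $v\notin B$ by a balanced random variable. By (4) and (8), $\mathbb EG(x,y)$ changes by

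$$
\mathbb E\big[h(x)h(y)\phi_1(\alpha)\,(\gamma-g)\big],
$$

where $\gamma=1/(\alpha+\sigma)$ is the value of $G(v,v)$ before the replacement. Both $h(x)h(y)\phi_1(\alpha)$ and $\gamma$ are nonincreasing functions of the potentials. The change is therefore at least

$$
\mathbb E[h(x)h(y)\phi_1(\alpha)]\;(\mathbb E\gamma-g).
$$

This is nonnegative, by the induction hypothesis at the pair $(v,v)$.

*Upper bound.* Now replace the distribution at a site $v\in B$ by the perfect-trap distribution. The change in $\mathbb EG(x,y)$ is $\mathbb E[h(x)h(y)\phi_2(\alpha)(\gamma-g)]$. Here $\gamma$ is $G(v,v)$ in a medium with $V_v=\sigma$ and balanced potentials elsewhere. The lower bound gives $\mathbb E\gamma\ge g$, and Harris' inequality again shows that the change is nonnegative. Do this at each site of $B$ in turn.

*Infinite lattice.* Let $B$ increase to $\mathbb Z^d$. The averaged product in (2) is eventually constant for each path. It is at most $\rho^{\Lambda}$, where $\Lambda$ is the number of distinct sites on the path and

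$$
\rho=\max\{(1+\sigma)^{-1},\ 1-q,\ \mathbb E(1+V)^{-1}\}<1.
$$

Let $\Lambda_j$ be the number of sites visited by the simple random walk $S$ up to time $j$. The walk reaches distance $m$ in mean time at most $(m+1)^2$, and by then has visited more than $m$ sites. Hence

$$
\sum_j\mathbb E\rho^{\Lambda_j}\le\sum_m(m+1)^2\rho^m<\infty, \tag{9}
$$

and dominated convergence completes the proof. ∎

### 3.2 Range of $\tilde D/D_{\rm eff}$

The mean trapping time among perfect traps of density $q$ is

$$
N(q)=\sum_{j\ge0}\mathbb E(1-q)^{\Lambda_j}.
$$

Put $C_d(\sigma)=\sigma N(q(\sigma))$.

**Theorem 2.** *For every dwell-time distribution and every $s>0$, we have $1\le\sigma U(s)\le C_d(\sigma)$. Thus for every $n\ge2$,*

$$
\boxed{\,D_{\rm eff}\le\tilde D\le C_d(\sigma)\,D_{\rm eff}\,} \tag{10}
$$

*For each $d$ and $\sigma$, both bounds are optimal over distributions and renewal times, already for two-phase lattices. Moreover*

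$$
C_1(\sigma)=\frac2{1+q(\sigma)}<2,\qquad C_d(\sigma)\le\frac43\quad(d\ge2).
$$

*For $d\ge2$, $C_d(\sigma)\to1$ as $\sigma\to0$. Explicitly, $C_d\le a(\sigma)/a_0$ for $d\ge3$, and $C_2\le[1-(1+\sigma)/g(\sigma)]^{-1}$ whenever $g(\sigma)>1+\sigma$.*

We first bound the trapping time.

**Lemma.** *Let $\Phi(\beta)=\int_0^\beta g(r)\,dr$, and define $\beta$ by $\Phi(\beta)=-\ln(1-q)$. Then $N(q)\le1/\beta$.*

*Proof.* Fix $\eta>0$. Let $V_x=\infty$ with probability $q$, and $V_x=\eta$ otherwise. Define

$$
\hat G_q(k)=\sum_ye^{ik\cdot y}\,\mathbb EG_V(0,y)=\sum_j(1+\eta)^{-j-1}\,\mathbb E\big[(1-q)^{\Lambda_j}\cos(k\cdot S_j)\big].
$$

This series can be differentiated term by term in $q$. Use (4) at $v=0$, and put $b=\sum_ye^{ik\cdot y}h(y)$ and $\Gamma(q)=\mathbb E[1/(\alpha+\eta)]$. Then

$$
\hat G_q(k)=(1-q)\,\mathbb E\frac b{\alpha+\eta},\qquad \int\hat G_q(k)\,dk=(1-q)\Gamma(q).
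$$

The derivative $-\partial_q(1-q)^\Lambda$ is a sum over the sites $v$ of the path. Each term is the probability that all its other sites are free of traps. Therefore

$$
-\partial_q\mathbb EG_V(0,y)=\sum_v\mathbb E\frac{h_v(0)h_v(y)}{\alpha_v+\eta},
$$

where the subscript marks the site used in (4). Translation invariance and the Cauchy–Schwarz inequality give

$$
-\partial_q\hat G_q(k)=\mathbb E\frac{|b|^2}{\alpha+\eta}\ge\frac{\hat G_q(k)^2}{(1-q)^2\Gamma(q)}.
$$

If $\hat G_q(k)>0$, it is also positive at all smaller $q$. We may then integrate the inequality for its reciprocal, starting from $\hat G_0=1/(\varepsilon+\eta)$. The result is

$$
\hat G_q(k)\le\frac1{\varepsilon(k)+\beta_\eta(q)},\qquad \beta_\eta(q)=\eta+\int_0^q\frac{dt}{(1-t)^2\Gamma(t)}. \tag{11}
$$

If $\hat G_q(k)\le0$, then (11) is trivial.

Averaging (11) over $k$ gives $(1-q)\Gamma\le g(\beta_\eta)$, that is, $g(\beta_\eta)\beta_\eta'\ge1/(1-q)$. Hence $\Phi(\beta_\eta(q))\ge-\ln(1-q)$, and so $\beta_\eta(q)\ge\beta$. Set $k=0$ in (11) and let $\eta\to0$. ∎

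*Proof of Theorem 2.* Summing Theorem 1 over $y$ gives $1/\sigma\le U\le N(q(\sigma))$.

A uniform lattice attains the lower bound. For the upper bound, fix $\sigma_0$ and take

$$
\tau_1=1,\qquad\tau_2=n^2,\qquad X=q(\sigma_0),\qquad n\to\infty. \tag{12}
$$

The potential $s\tau$ tends to the perfect-trap distribution. Hence $\sigma\to\sigma_0$, and by (9), $U\to N(q(\sigma_0))$.

*One dimension.* From a free site with nearest traps at distances $L$ and $L'$, the mean trapping time is $LL'$. Thus $N=(1-q)/q^2$. Also $g(\sigma)=[\sigma(\sigma+2)]^{-1/2}$, so $\sigma=2q^2/(1-q^2)$. This gives $C_1$.

For $d\ge2$ we use the Lemma with $q=q(\sigma)$, which gives $C_d\le\sigma/\beta$.

*Two dimensions.* Define

$$
\theta(r)=\frac{g(r)}{q'(r)}-\frac1{1-q(r)},\qquad\text{so that}\qquad \frac d{dr}\big[\Phi+\ln(1-q)\big]=\theta q'.
$$

Suppose $\theta\le\theta_0$ on $(0,\sigma]$, with $\theta_0>0$. Integration gives $\Phi(\sigma)-\Phi(\beta)\le\theta_0\,\sigma g(\sigma)$. Since $g$ decreases, the left side is at least $(\sigma-\beta)g(\sigma)$. Hence

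$$
\beta\ge(1-\theta_0)\sigma. \tag{13}
$$

Put $z=1/(1+r)$. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $z$, and write $J=2\mathsf K/\pi$ and $w=\mathsf E/\mathsf K$. On the square lattice $g=zJ$ and $q=(1-z)J$. The formula $d(z\mathsf K)/dz=\mathsf E/(1-z^2)$ gives $q'=zJ\,[1-w/(1+z)]$. Therefore

$$
\theta=\frac{w-(1-z^2)J}{(1-q)(1+z-w)}. \tag{14}
$$

Let $m=\frac12(1+\sqrt{1-z^2})$, so that $z^2=4m(1-m)$. We use the arithmetic–geometric mean formulas [15, §19.8(i)]. They state that $1/J$ is the arithmetic–geometric mean of $1$ and $\sqrt{1-z^2}$, and that $w$ equals $m^2$ minus a series of nonnegative terms. Thus

$$
J\ge1/m,\qquad w\le m^2\le1-z^2/2.
$$

The numerator of (14) is then at most

$$
m^2-\frac{(2m-1)^2}m=\frac{z^2}4\Big(1+z^2\,\frac{2m-1}{4m^3}\Big)\le\frac{z^2}4\Big(1+\frac{8z^2}{27}\Big),
$$

because $(2m-1)/m^3$ is largest at $m=3/4$.

The coefficients of the series $J=\sum_j\binom{2j}{j}^2(z/4)^{2j}$ in powers of $z^2$ are at most $1/4$ for $j\ge1$. So $J-1\le z^2/[4(1-z^2)]$, which gives $1-q\ge z(4+3z)/(4+4z)$. Also $1+z-w\ge z+z^2/2$. The denominator of (14) is therefore at least

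$$
z^2\Big(1+\frac{2z+3z^2}{8+8z}\Big)\ge z^2\Big(1+\frac{5z^2}{16}\Big).
$$

Since $8/27<5/16$, we have $\theta\le1/4$, and (13) gives $C_2\le4/3$.

The same bound on the denominator, with $wJ\le1$, gives $\theta\le1/(z^2J)=(1+r)/g(r)$. This expression increases with $r$, so (13) also yields the second estimate of $C_2$.

*Three or more dimensions.* Put $\xi=\sigma/a(\sigma)$, so that $\Phi(\beta)=\ln(1+\xi)$. From $g(r)\le1/(r+a_0)$ we get $\beta\ge a_0\xi$. Thus $C_d\le a(\sigma)/a_0$.

Equation (5) gives

$$
1-\frac{1-a_0}{1+r}\le a(r)\le1-\frac1{2d(1+r)}.
$$

The first inequality implies $g(r)\le(1+r)/(r^2+2r+a_0)$. Integrating, $\beta^2+2\beta\ge a_0(\xi^2+2\xi)$. The second implies $\xi\ge\sigma[1+1/(2d(1+\sigma))]$. Together they give

$$
\beta^2+2\beta\ge a_0\big[\sigma^2+(2+1/d)\sigma\big].
$$

It follows that $\beta\ge3\sigma/4$, provided that $a_0\ge9/16$ and $a_0(2+1/d)\ge3/2$.

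Both conditions hold. The escape probability is $a_0=0.659\ldots$ for $d=3$ and $a_0=0.806\ldots$ for $d=4$ [16]. For $d>4$ it is no smaller than for $d=4$. Indeed, $1/a_0=\int dk/\varepsilon$, and $\varepsilon$ is an average of four-dimensional dispersion relations, so Jensen's inequality applies. ∎

### 3.3 Variation of $D$ with the renewal period

We now return to periodic renewal. Consider an auxiliary chain with no spatial structure. It holds one value of $p$, initially drawn from the site distribution. At each step it redraws this value with probability $a(\sigma)p$, where $\sigma$ is the root of (6) for the given $n$. Let $c_j^*$ be the mean of $p$ at time $j$, and put

$$
D^*(n)=\frac1{2dn}\sum_{j<n}c_j^*.
$$

For two phases the chain has two states, with transition probabilities $a(\sigma)Xp_1$ and $a(\sigma)(1-X)p_2$. Hence

$$
\boxed{\,D^*(n)=D_{\min}+(D_{\max}-D_{\min})\,\frac{1-(1-\kappa)^n}{n\kappa}\,},\qquad
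\kappa=a(\sigma)\Big(\frac X{\tau_1}+\frac{1-X}{\tau_2}\Big). \tag{15}
$$

Here $D_{\max}=\mathbb Ep/2d$ and $D_{\min}=1/(2d\,\mathbb E\tau)$ are the two limits given in [3].

**Theorem 3.**

*(a) For every dimension, distribution and $n\ge2$,*

$$
\tilde D-\delta\le D\le1.3\,\tilde D+\delta,\qquad\delta=\frac{\operatorname{Var}p}{6dn}.
$$

*Consequently*

$$
\tfrac34D_{\rm eff}\le D\le\tfrac53C_d(\sigma)D_{\rm eff}.
$$

*If $\tau\ge2$, then $D_{\rm eff}\le D\le1.3\,C_d(\sigma)D_{\rm eff}$.*

*(b) Let $d\ge2$. Then $D(n)/D^*(n)\to1$ as $\sigma\to0$, uniformly over all distributions and all $n$.*

*(c) Let $d=2$, and fix a distribution with $0<\operatorname{Var}\tau<\infty$. Then*

$$
D(n)-D_{\min}\sim\frac{\operatorname{Var}\tau}{(\mathbb E\tau)^2}\,\frac{\ln n}{4\pi n}\qquad(n\to\infty). \tag{16}
$$

By (a), $1/\sigma$ is comparable to the mean number of jumps per period. For a fixed distribution, $\sigma\le F_s(1)\to0$ as $n\to\infty$. Part (b) also allows the distribution to vary with $n$, so it covers arbitrarily large ratios $\tau_2/\tau_1$ and arbitrarily small $X$.

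*Proof.* Let $T$ be the transition operator of the frozen environment as seen from the walker. Give functions of the environment the inner product $(f,f')=\mathbb E[\tau_0ff']$. Then $(f,(I-T)f')=\mathbb E[fHf']$, with $H$ acting by shifts. This form is symmetric, and $0\le\mathbb E[fHf]\le2\,\mathbb Ef^2$. So $T$ is self-adjoint with spectrum in $[1-2\sup p,\,1]$.

Since $c_j=(p_0,T^jp_0)$, there is a positive measure $\mu$ on this interval such that

$$
c_j=\int\lambda^j\,d\mu,\qquad U(s)=\int\frac{d\mu}{s+1-\lambda},\qquad\int(1-\lambda)\,d\mu=\mathbb E[pHp]=\operatorname{Var}p. \tag{17}
$$

Its total mass is $\mathbb Ep\le1$. The part of $\mu$ on $[-1,0)$ contributes between 0 and 1 to every partial sum of the $c_j$.

*(a)* By (1), $2dD=\int k_n\,d\mu$ and $2d\tilde D=\int\tilde k_n\,d\mu$, where

$$
k_n=\frac{1-\lambda^n}{n(1-\lambda)},\qquad\tilde k_n=\frac1{n(1-\lambda)+\lambda}.
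$$

For $0<\lambda<1$, put $t=n(1-\lambda)/\lambda$. Then $k_n/\tilde k_n=(1-\lambda^n)(1+1/t)$, and $e^{-t}\le\lambda^n\le1/(1+t)$. Therefore

$$
1\le k_n/\tilde k_n\le\sup_{t>0}(1-e^{-t})(1+1/t)<1.3. \tag{18}
$$

The supremum is attained where $e^t=1+t+t^2$. There $t>1.79$, and the value is $1+t/(1+t+t^2)<1.3$. At $\lambda=0$ and $\lambda=1$ the two kernels agree.

For $\lambda=-y\in[-1,0)$,

$$
n|k_n-\tilde k_n|=\frac1{1+y}\Big|\lambda^n+\frac y{n(1+y)-y}\Big|\le\frac{y^2+y/(2+y)}{1+y}\le\frac{1-\lambda}3.
$$

Integrating and using (17) proves the first claim.

Both $D$ and $\tilde D$ are at least $c_0/2dn\ge3\delta$. Hence $\frac34\tilde D\le D\le\frac53\tilde D$. If $\tau\ge2$, then $\mu$ is supported on $[0,1]$, and (18) alone applies. Theorem 2 gives the remaining claims.

*(b)* Take any sequence of distributions and periods with $\sigma\to0$. Since $s\le\sigma$, we have $n\to\infty$. Let $\nu$ and $\nu^*$ be the measures with masses $\sigma c_j$ and $\sigma c_j^*$ at the points $j/n$. We must show that $\nu[0,1)/\nu^*[0,1)\to1$.

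Write $a=a(\sigma)$. For any $s'>0$, let $\Psi=\sum_jc_j^*(1+s')^{-j-1}$. The initial draw contributes $\psi=\mathbb E[1/(a+s'\tau)]$ to this sum. A redraw occurs at step $j+1$ with probability $ac_j^*$. Hence $\Psi=\psi(1+a\Psi)$, that is, $\Psi=1/F_{s'}(a)$.

Fix $t>0$ and take $s'=e^{t/n}-1$, so that $s'/s\to t$. The Laplace transforms of $\nu$ and $\nu^*$ at $t$ are

$$
(1+s')\,\sigma U(s')\qquad\text{and}\qquad(1+s')\,\sigma/F_{s'}(a). \tag{19}
$$

By (17), $U(s)$ is nonincreasing and $sU(s)$ is nondecreasing. With Theorem 2, this keeps $\sigma U(s')$ between positive constants depending only on $t$.

Let $\sigma'$ be the root of (6) for $s'$. Theorem 2 now shows that $\sigma'/\sigma$ is bounded above and away from zero. Thus $\sigma'\to0$ and $\sigma'U(s')\to1$.

For $d\ge2$ the function $a(r)$ varies slowly at zero, so $a(\sigma')/a(\sigma)\to1$. The two monotonicity properties following (7) then give $F_{s'}(a)/\sigma'\to1$. So the transforms in (19) are bounded, and their ratio tends to 1.

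By Helly's selection theorem and the continuity theorem for Laplace transforms [17, §XIII.1], every subsequence has a further subsequence along which $\nu$ and $\nu^*$ converge vaguely to the same measure.

The contribution of $\lambda\ge0$ to $c_j$ is nonincreasing in $j$. The distribution function of $\nu$ is therefore within $O(\sigma)$ of a concave function. Its limit is concave on $(0,\infty)$, and hence continuous at 1. Finally, (a) gives $\nu[0,1)=2dn\sigma D\ge3/4$. The two masses of $[0,1)$ thus have the same positive limit along the subsequence, which proves (b).

*(c)* Let $V=s\tau$ and $u=G_V1$. Averaging $Hu+Vu=1$ gives $\mathbb E[V_0u(0)]=1$. By (4), $u(0)=\sum_yh(y)/(\alpha+V_0)$. Integrating over $V_0$ first, we obtain $\mathbb E[F_s(\alpha)u(0)]=1$. Since $V\ge s$, we have $\alpha\ge a(s)$. Together with Theorem 2 this gives

$$
F_s(a(s))\le1/U(s)\le F_s(a(\sigma)). \tag{20}
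$$

Put $\bar\tau=\mathbb E\tau$. Since $s\le\sigma\le s\bar\tau$, both $a(s)$ and $a(\sigma)$ are asymptotic to $\pi/\ln(1/s)$. For either value of $\alpha$, dominated convergence gives

$$
s\bar\tau-F_s(\alpha)=\frac{\mathbb E[(V-s\bar\tau)^2/(\alpha+V)]}{\mathbb E[(\alpha+s\bar\tau)/(\alpha+V)]}\sim\frac{s^2\operatorname{Var}\tau}\alpha.
$$

Hence

$$
U(s)-\frac1{s\bar\tau}\sim M\ln(1/s),\qquad M=\frac{\operatorname{Var}\tau}{\pi\bar\tau^2}.
$$

In particular $\mu(\{1\})=1/\bar\tau$. The nonnegative numbers $c_j^+=\int_{[0,1)}\lambda^jd\mu$ therefore satisfy $\sum_jc_j^+(1+s)^{-j}\sim M\ln(1/s)$. Karamata's theorem [17, §XIII.5] gives $\sum_{j<n}c_j^+\sim M\ln n$. The negative spectrum adds $O(1)$, and (1) yields (16). ∎

For two phases, $c_j^*$ is a positive combination of $1$ and $(1-\kappa)^j$. The formula for $\Psi$ at $s'=s$, together with (18), then gives $D_{\rm eff}\le D^*\le1.3\,D_{\rm eff}$. So (15) is also correct within absolute constants for all parameter values.

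## 4 Discussion

### 4.1 Comparison with earlier work

The relation proposed in [3] is

$$
D_{\rm emp}=\frac{\alpha_1D_{\max}+\alpha_2D_{\min}}{\alpha_1+\alpha_2},\qquad
\alpha_1=1-e^{-\tau_1/(Xn)},\quad\alpha_2=e^{-\tau_2/((1-X)n)}.
$$

It fails in two ways. At fixed dwell times it approaches $D_{\min}$ as $1/n$, and so misses the logarithm in (16). For the lattices (12) it tends to $(1-X)/4$, whereas Theorem 3(a) gives $D=O(1/n)$. Its ratio to the true value is therefore unbounded.

For infinitely deep wells in three dimensions, Mandal et al. [4] obtained an expression of the same shape as (15). They assumed exponential trapping and took its rate from simulations. In (15) the rate is fixed by (6), and the formula is proved to be asymptotically exact for any two dwell times.

Several ingredients are established ideas.

- The link between renewal and a Laplace variable is due to Druger, Ratner and Nitzan [1].
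- Effective media for fluctuating lattices go back to Harrison and Zwanzig [6].
- The spectral treatment of the environment seen from the walker follows Kipnis and Varadhan [18].
- The first inequality in (20) is a bound of Hashin–Shtrikman type, as in [10]. Its reference medium is the best conducting phase, which costs accuracy at high contrast.
- The equation for $\beta$ is a lattice form of Bruggeman's differential scheme [19]. The Lemma proves that it gives a bound.
- The logarithm in (16) is of the kind expected from mode-coupling theories of long-time tails [20].

Two rigorous asymptotic results are close to Theorems 1 and 2. Den Hollander [12] expanded the mean trapping time at small trap density. Mountford and Mourrat [13] proved, for $d\ge3$, that the single-site scattering expression gives the Lyapunov exponents as the potential is scaled to zero. Theorem 1 concerns only averaged Green functions, but it needs no small parameter and holds in every dimension. It also shows that the perfect-trap problem of [12] is the worst case among all distributions. We have not found this comparison, or the universal bounds that follow from it, in the literature.

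### 4.2 Conclusion

For memoryless renewal, one scalar equation determines the diffusion coefficient of the well model within a factor $4/3$ in every dimension above one, and its error always has the same sign. For periodic renewal, (15) is an interpolation formula with no fitted constant and with proved accuracy.

The function $C_d(\sigma)$ is optimal, as is the constant 2 in one dimension. We do not claim that $4/3$ is the least possible constant for $d\ge2$, or that the constants in Theorem 3(a) are optimal. Lattices whose sites are renewed at independent times are not covered.
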